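\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dv}{\mathbf{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Gaussian Networks with Energy Harvesting Transmitters: A $\log^*$ Law for the Completion Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how much energy harvesting can slow down an arbitrary Gaussian network. The network has $M$ transmitters, any number of receivers, and any fixed gains and traffic demands. Relaying and feedback over its links are allowed. Each transmitter has a finite battery, recharged by arrivals that are i.i.d.\ in time and are not revealed to the other nodes. We compare the minimum transmission completion time, over all codes, with that of the same network under average power constraints. When the transmitters know their arrivals {\it off-line}, the ratio is bounded by a universal constant, for all battery sizes. When they learn them {\it on-line}, the worst-case ratio is $(1+o(1))\log^* M$, where $\log^*$ is the iterated logarithm. With a look-ahead of $w$ battery charging times, it is $\Lambda+O(1+\log^*\Lambda)$, where $\Lambda=(\log^*M-\log^*w)^+$. The upper bound converts any conventional code into an energy harvesting code, and so applies to networks whose capacity is unknown. The lower bound is attained by a degraded broadcast channel whose transmitter is split into $M$ independent harvesters. In that channel, no on-line code can do appreciably better than time division.
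\end{abstract}

\section{Introduction}

We study wireless networks whose transmitters run on harvested energy stored in finite batteries. Network information theory has been developed almost entirely under average power constraints. A harvesting node may meet such a constraint and still be unable to send its codeword, because its battery runs out at times that the other nodes cannot predict. We ask how much longer it takes to deliver a given amount of data for this reason, and how much of the delay is removed by knowing the arrivals in advance.

Yang, Ozel and Ulukus \cite{you} minimized the {\it transmission completion time} of a two-user Gaussian broadcast channel with one harvesting transmitter and arrivals known off-line; see also \cite{antepli}. Their solution reduces the problem to familiar ones: the total power follows a single-user schedule, and superposition coding divides it at a cut-off level. Reference \cite{oyu} treats finite batteries, references \cite{vaze,so,baknina} give on-line policies with performance guarantees, and reference \cite{zlatanov} considers general networks with unlimited batteries. These works assume that a power level converts directly into a rate, which is appropriate when a whole codeword fits between two arrivals.

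When the battery level changes within a codeword, the completion time is governed by the Shannon capacity region. A single link loses nothing if its battery is infinite \cite{ou}. With a finite battery and i.i.d.\ arrivals, its capacity is within $3.85$ bits of the average-power capacity \cite{sno}, a result that builds on \cite{dfo}. Reference \cite{iso} gives constant-gap bounds for the multiple access channel. These results start from a mutual information formula for the channel at hand. No computable formula of this kind is known for interference channels, relay networks or networks with several flows. Moreover, an additive gap does not control the completion time when the rates are small.

In this paper, we compare the two models directly, for all Gaussian networks at once. Let $\sigma(M,w)$ be the largest factor by which harvesting can increase the completion time in a network with $M$ transmitters, each of which sees its own arrivals $w$ charging times ahead. Let $\log^*x$ be the number of times that $\log_2$ must be applied to $x$ to obtain a value at most $1$, and put $\Lambda=(\log^*M-\log^*w)^+$. We prove that, for a universal constant $c$,
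\begin{align}\label{main}
\Lambda-\log^*\Lambda-c\ \le\ \sigma(M,w)\ \le\ \Lambda+c .
\end{align}
Thus, off-line harvesting costs at most a constant factor in every Gaussian network. The same is true on-line for a bounded number of transmitters, and in particular for the broadcast channel with any number of receivers. In general, the on-line cost is unbounded, and its growth is $\log^*M$ with leading coefficient one. To our knowledge, neither bound was known. The constant $c$ in our proof is large, and we do not optimize it.

We first prove the upper bound. A transmitter sends its signal when it has the energy, and records what it failed to send. This residual is weak, so it can be sent in a second round at a much lower power. At a lower power the battery survives longer gaps between arrivals, and the next residual is exponentially smaller. The residuals therefore decay like a tower of exponentials. After $\log^*M+O(1)$ rounds, they are small enough for all $M$ transmitters to repair them in turn, in a time comparable to one round. The nodes can then reproduce the outputs of the conventional network and run any code designed for it.

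We then prove that these rounds cannot be avoided by any code. A transmitter that cannot see ahead must let its signal depend on the arrivals in nearly every direction in which it spends appreciable power. Summed over many transmitters, these variations act as Gaussian noise. A very strong receiver can therefore use only the directions that carry very little power, and these are useless to the weaker receivers. Among $M$ transmitters, this argument can be repeated about $\log^*M$ times.

Several of our tools come from earlier work. Skipping the symbols that the battery cannot support is the best-effort idea of \cite{ou}. Running many copies of a network code in parallel is taken from \cite{kem}. Orthogonal mixing followed by an outer code was used in \cite{sa} to show that Gaussian noise is the worst signal-independent noise in a network; here the disturbance depends on the signal and is amplified by arbitrary gains. Our use of look-ahead rests on Kashin's theorem \cite{kashin}, which has been applied to peak power reduction \cite{hjc}. Truncating a representation and iterating on the residual appears in \cite{lv}, and tower-type decay from repeated corrections appears in feedback coding \cite{gn}.

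\section{System Model and Problem Formulation}

A network has finitely many nodes, of which nodes $1,\ldots,M$ transmit. In slot $t$, transmitter $i$ sends $X_i(t)\in\R$, and each node $v$ receives
\begin{align}
Y_v(t)=H_vX(t)+Z_v(t).
\end{align}
The matrix $H_v$ is fixed and known, and has one row for each receive antenna of $v$ (possibly none). All noise entries are independent standard Gaussians. There are finitely many independent, uniformly distributed messages. Each node knows some of them and demands some others. An input may depend on the messages and the past outputs of its node. A rate vector is achievable if the average probability that some demand is not met tends to zero with the blocklength $n$. Capacity regions are the closures of the sets of achievable rates, measured in nats.

Transmitter $i$ has a battery of size $B_i$, initially empty, and harvests $E_i(t)$ in slot $t$. Its input must always satisfy
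\begin{align}\label{battery}
X_i^2(t)\le b_i(t),\qquad b_i(t)=\min\{b_i(t-1)-X_i^2(t-1)+E_i(t),\,B_i\}.
\end{align}
This is the model of \cite{sno,iso}. Arrivals above $B_i$ cannot be stored, so we clip them and assume $0\le E_i(t)\le B_i$. The vectors $(E_1(t),\ldots,E_M(t))$ are i.i.d.\ in $t$ and independent of the messages and the noise. Their entries may be arbitrarily dependent. We let
\begin{align}
P_i=\Ex E_i(t)>0,\qquad \tau_i=\lceil B_i/P_i\rceil,\qquad \tau=\max_i\tau_i ,
\end{align}
and call $\tau$ the charging time. With look-ahead $w\in\{0,1,\ldots,\infty\}$, the input $X_i(t)$ may also depend on $E_i(1),\ldots,E_i(t+w\tau)$. The on-line case is $w=0$, and the off-line case is $w=\infty$, for which $\Lambda=0$. No node is told the arrivals of another node.

We denote the capacity region of this network by $\C_w$. We denote by $\C(\theta)$ the capacity region when (\ref{battery}) is replaced by $\sum_{t\le n}X_i^2(t)\le n\theta P_i$, and write $\C=\C(1)$.

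\begin{Definition}
For a vector $\dv$ of message loads, the completion times are
\begin{align}
T(\dv)=\inf\{t>0:\dv/t\in\C\},\qquad T_w(\dv)=\inf\{t>0:\dv/t\in\C_w\}.
\end{align}
The slowdown $\sigma(M,w)$ is the least $\sigma$ such that $T_w(\dv)\le\sigma T(\dv)$ for all $\dv$, all networks with at most $M$ transmitters, all battery sizes and all arrival distributions.
\end{Definition}

These are the times per unit of scale when the load $\dv$ is scaled up. Equivalently, $\sigma(M,w)$ is the least $\sigma$ for which $\C\subseteq\sigma\C_w$ always holds.

We always have $\C_w\subseteq\C$. Indeed, for any $\delta>0$, each transmitter harvests at most $(1+\delta)nP_i$ with probability tending to one. We can therefore fix one such arrival realization under which the code has a small error probability, build it into the code, and append $\delta n$ silent slots.

\section{Bounding $\sigma(M,w)$ from Above: Emulating a Conventional Network}

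In this section, we convert codes for $\C$ into codes for $\C_w$. The nodes will use auxiliary randomness, both common and private. It can be fixed at the end without increasing the average error probability, since (\ref{battery}) will hold for all of its values.

We call an array {\it white of variance $a$} if its entries are i.i.d.\ $\mathcal N(0,a)$. Given $x_1,\ldots,x_M\in\R^k$, we write $x$ for the $k\times M$ matrix with these columns. Norms without a subscript are Euclidean or Frobenius norms. We let $J_v=\{1,\ldots,M\}\cup\{v\}$.

\begin{Definition}\label{def:emu}
An emulator with cost $\mu$ and power fraction $\theta$ is a family of procedures, one for each multiple $k$ of a fixed integer. Procedure $k$ starts from any battery levels, occupies at most $\mu k+o(k)$ slots, and uses only fresh auxiliary randomness and the arrivals and outputs of these slots. Transmitter $i$ is given $x_i\in\R^k$ with
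\begin{align}\label{adm}
\|x_i\|^2\le2\theta P_ik ,
\end{align}
and node $v$ produces an array $\hat Y_v$. We require a sequence $\delta_k\to0$ such that, for every such $x$, with probability at least $1-\delta_k$,
\begin{align}\label{emu}
\hat Y_v=xH_v^\top+G_v+e_v+\hat Z_v\qquad\mbox{for all }v,
\end{align}
where
\begin{enumerate}
\item[(i)] $\hat Z=(\hat Z_v)_v$ is white of variance $3/4$ and independent of $(G,e)$;
\item[(ii)] for each $v$, the array $(G_u)_{u\in J_v}$ is white of variance $1/4$;
\item[(iii)] $\|e\|^2\le\delta_kk$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:transfer}
If an emulator with cost $\mu$ and power fraction $\theta$ exists under look-ahead $w$, then $\C(\theta)\subseteq\mu\,\C_w$.
\end{Lemma}
\begin{Proof}
Fix $R\in\C(\theta)$ and $\delta\in(0,1/10)$. We first obtain a base code of some length $n$, with rates at least $(1-\delta)R$, error probability at most $\delta$, bounded inputs, and $\Ex X_i^2(t)\le\theta P_i$ in {\it every} slot. To do so, concatenate a large number of copies of a sufficiently reliable code of length $n_0$, and delay the start by a common uniform number of slots in $\{0,\ldots,n_0-1\}$.

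Encode each message with an outer code of length $k$ and relative distance at least $5\delta$, whose alphabet is the corresponding message set of the base code. By the Gilbert--Varshamov bound, this loses at most a fraction $5\delta+h_2(5\delta)$ of the rate, where $h_2$ is the binary entropy in bits. Add independent common uniform dithers to the outer symbols, modulo the alphabet size. The results are independent uniform messages for $k$ copies of the base code, which we run in parallel with independent delays. At each of the $n$ steps, the $k$ inputs of transmitter $i$ form $x_i$, and one call to the emulator supplies the outputs. A transmitter whose $x_i$ violates (\ref{adm}) substitutes zero.

Fix a node $v$. Let $\mathcal B$ be the event that (\ref{adm}) is violated at some step, or that $v$ errs in more than $2\delta k$ copies. This event involves only the outputs of the nodes in $J_v$. In the {\it ideal} system, whose outputs are $xH_u^\top$ plus white noise of variance $1$, the copies are independent. Hoeffding's inequality then gives $\Pr(\mathcal B)\le e^{-ak}$ for some $a>0$ and all large $k$.

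Consider an {\it intermediate} system whose outputs are exactly the right side of (\ref{emu}) when (\ref{adm}) holds, and are ideal otherwise. Conditioning on $(G,e)$ and using the convexity of relative entropy, we see that one step of this system, restricted to $J_v$, has relative entropy at most $\frac23\Ex\|e\|^2\le\delta_kk$ with respect to an ideal step. By the chain rule and data processing, $\mathcal B$ has probability at most
\begin{align}
\frac{n\delta_kk+\ln2}{ak}\longrightarrow0
\end{align}
in the intermediate system. The actual system can be coupled to agree with it until the first violation of (\ref{adm}), except with probability $n\delta_k$. Hence $\mathcal B$ has vanishing probability in the actual system, and the outer decoders at $v$ succeed. We take a union bound over $v$, note that at most $n(\mu k+o(k))$ slots were used, and let $\delta\to0$.
\end{Proof}

It remains to build an emulator. For an integer $L\ge1$, we call slot $t$ {\it active at level $L$} for transmitter $i$ if its arrivals in slots $t-L\tau_i+1,\ldots,t$ add up to at least $B_i$.

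\begin{Lemma}\label{lem:active}
A slot is inactive at level $L$ with probability at most $e^{1-L/2}$. If slot $t$ is active, and transmitter $i$ spent at most $P_i/(2L)$ in each of the preceding $L\tau_i-1$ slots, then $b_i(t)\ge P_i/(2L)$.
\end{Lemma}
\begin{Proof}
By convexity, $\Ex e^{-E_i(t)/B_i}\le1-(1-e^{-1})P_i/B_i\le e^{-P_i/(2B_i)}$, and the first claim follows from the Chernoff bound. For the second, either the battery was full at some time in the window, or all arrivals in the window were stored. In both cases $b_i(t)\ge B_i-(L\tau_i-1)P_i/(2L)$. This is at least $P_i/(2L)$, because $\tau_i\le2B_i/P_i$.
\end{Proof}

We will use Kashin's theorem \cite{kashin} in the following form. There is a universal $\kappa\in(0,1]$ such that, for every $m$, some $m\times2m$ matrix $\Phi$ with orthonormal rows satisfies
\begin{align}\label{kashin}
\|\Phi^\top y\|_1\ge\kappa\sqrt m\,\|y\|\qquad\mbox{for all }y\in\R^m.
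\end{align}
Fix a universal integer $L_0\ge10$ with $e^{1-L_0/2}\le\min\{1/25,\kappa^2/16\}$. By rescaling each input, its energy unit and its column of gains, we may assume that $P_i=2L_0$ for all $i$. An active slot at level $L$ then supports the amplitude $\sqrt{L_0/L}$.

The emulator is a sequence of phases. Each phase uses one level $L$ and begins with $L\tau$ silent slots, which we omit from the counts because their number does not depend on $k$. Transmissions take place only in active slots and within the permitted amplitude, so (\ref{battery}) always holds. The activity indicators in a phase are stationary and finitely dependent, so they obey the law of large numbers. ``With high probability'' means with probability tending to one as $k\to\infty$, uniformly over the inputs. A {\it rotation} is a fresh Haar-distributed orthogonal matrix known to all nodes.

During one call to the emulator, the transmitters ignore their outputs. Each noise term that we form from the receiver noises will be white with a deterministic variance, conditionally on all rotations, arrivals and transmitted signals. It is therefore independent of them. A node can raise the variance of any noise entry by adding its own Gaussian samples.

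The next lemma describes one {\it round}.

\begin{Lemma}\label{lem:round}
Let $g\ge300$ be an integer, and suppose that transmitter $i$ holds $\rho_i\in\R^k$ with $\|\rho_i\|^2\le k/g^3$. Using $k$ slots and no look-ahead, every node $v$ can obtain $(\rho-\rho')H_v^\top$ plus white noise of variance $1/g$. Here $\rho_i'=U^\top u_i$ for a rotation $U$, transmitter $i$ knows $u_i$, and with high probability
\begin{align}\label{sparse}
|\supp u_i|+\|u_i\|^2\le e^{-g/10}k .
\end{align}
\end{Lemma}
\begin{Proof}
Use level $L_0g$, which permits the amplitude $g^{-1/2}$. In slot $t$, transmitter $i$ sends $\sqrt g\,(U\rho_i)_t$ if the slot is active and $|(U\rho_i)_t|\le1/g$. Otherwise it is silent. Let $u_i$ consist of the unsent entries of $U\rho_i$, with zeros elsewhere. Each node multiplies its outputs by $U^\top/\sqrt g$, which gives the stated array.

We can write $U\rho_i=\gamma\|\rho_i\|/\|\gamma\|$, where $\gamma$ is a standard Gaussian vector independent of the arrivals. With high probability $\|\gamma\|^2\ge k/2$, and then $(U\rho_i)_t^2\le2\gamma_t^2/g^3$. An unsent entry thus has an inactive slot or $\gamma_t^2>g/2$, and it contributes at most $1+\gamma_t^2$ to the left side of (\ref{sparse}). The mean of this upper bound per slot is at most
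\begin{align}
2e^{1-L_0g/2}+e^{-g/8}\,\Ex\big[(1+\gamma_1^2)e^{\gamma_1^2/4}\big]
=2e^{1-L_0g/2}+3\sqrt2\,e^{-g/8}<e^{-g/10}.
\end{align}
The law of large numbers gives (\ref{sparse}).
\end{Proof}

Look-ahead allows the transmitters to skip the early rounds.

\begin{Lemma}\label{lem:look}
Let $m\ge1$ be an integer with $2mL_0\le w$, and suppose that $\|\rho_i\|^2\le\kappa^2k/16$. Using $2k$ slots, every node $v$ can obtain $(\rho-\rho')H_v^\top$ plus white noise of variance $1$. Transmitter $i$ knows $\rho_i'$, and with high probability $\|\rho_i'\|^2\le e^{-\kappa^4m/128}k$.
\end{Lemma}
\begin{Proof}
Let $S\subseteq\{1,\ldots,2m\}$ have at most $\kappa^2m/4$ elements. By (\ref{kashin}) and the Cauchy--Schwarz inequality,
\begin{align}
\sum_{t\notin S}|(\Phi^\top y)_t|\ge\big(\kappa\sqrt m-\sqrt{|S|}\big)\|y\|\ge\tfrac12\kappa\sqrt m\,\|y\| .
\end{align}
The left side is the support function of the convex set $\{\Phi z:\|z\|_\infty\le1,\ z_S=0\}$. This set therefore contains the ball of radius $\kappa\sqrt m/2$.

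Use level $L_0$. Divide the slots into frames of length $2mL_0\tau$, and each frame into groups of $2m$ slots spaced $L_0\tau$ apart. The activity indicators of a transmitter in one group are independent, and it knows all of them at the first slot of the group. Split $U\rho_i$ into blocks of length $m$, one for each group, where $U$ is a rotation. Suppose that a block lies in the ball above, and that its group has at most $\kappa^2m/4$ inactive slots. Then the transmitter sends the shortest $z\in[-1,1]^{2m}$ that vanishes on these slots and whose image $\Phi z$ is the block. Otherwise it is silent. The nodes apply $\Phi$ to each group and then apply $U^\top$. The unsent blocks form $U\rho_i'$.

Represent $U\rho_i$ by $\gamma$ as before, and let $\bar\gamma$ be one block of $\gamma$. When $\|\gamma\|^2\ge k/2$, the corresponding block of $U\rho_i$ has squared norm at most $\kappa^2\|\bar\gamma\|^2/8$. It is sent unless $\|\bar\gamma\|^2>2m$ or too many slots are inactive. By the Chernoff and Hoeffding bounds, the union of these two events has probability
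\begin{align}
p\le(2/e)^{m/2}+e^{-\kappa^4m/64}\le2e^{-\kappa^4m/64}.
\end{align}
Since $\Ex\|\bar\gamma\|^4\le3m^2$, our bound on the unsent energy has mean at most $\kappa^2\sqrt{3p}/8<e^{-\kappa^4m/128}$ per coordinate. We conclude by the law of large numbers over the frames.
\end{Proof}

A small residual cannot be treated as noise, because the gains may be arbitrarily large. Nor can it be described to all nodes, because the gains may be arbitrarily small. We repair it in two different ways, according to the strength of the link.

\begin{Lemma}\label{lem:repair}
Let $N\ge M$ be an integer and let $\epsilon=1/(16N^3)$. Suppose that transmitter $i$ holds $u_i\in\R^k$ with $|\supp u_i|+\|u_i\|^2\le\epsilon k$. Using $122Mk/N$ slots and no look-ahead, every node $v$ can obtain, with high probability,
\begin{align}
uH_v^\top+G_v+e_v+Z_v' .
\end{align}
Here $G$ and $e$ satisfy (ii) and (iii) of Definition~\ref{def:emu}, and $Z'$ is white of variance $1/4$ and independent of $(G,e)$.
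\end{Lemma}
\begin{Proof}
The transmitters take turns. Each uses three phases at level $L_0$ while the others are silent. Fix a transmitter $i$, and let $q\ge24/25$ be the probability that one of its slots is active. Let $h$ be column $i$ of $H_v$. We call the link to $v$ {\it strong} if $\|h\|\ge1$, and {\it weak} otherwise.

{\it Strong links.} Let $l_t=\lceil|u_{it}|\rceil$, so that $\sum_tl_t\le\sum_tl_t^2\le2\epsilon k$. The first phase has $k/N$ slots. For each $t\in\supp u_i$ in order, the transmitter sends $u_{it}/l_t$ in the next $4Nl_t^2$ active slots. This requires at most $k/(2N^2)$ active slots, which are available with high probability.

The second phase announces the vector $l$ and the activity pattern of the first phase. The number of possible vectors $l$ is at most
\begin{align}
\binom{k+2\epsilon k}{2\epsilon k}\le\big(e(1+8N^3)\big)^{k/(8N^3)}\le2^{k/N},
\end{align}
so $2k/N$ bits suffice in total. Encode them with a binary code of length $120k/N$ and relative distance at least $0.42$. Such a code exists because $1-h_2(0.42)>1/60$. Send each code symbol as $\pm1$ if its slot is active, and skip it otherwise. A node with a strong link projects its outputs on $h$ and takes signs. With high probability, fewer than a fraction $0.2$ of the signs are wrong, since $1/25+\Pr(\mathcal N(0,1)>1)<0.2$. The node then decodes the announcement.

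For each $t\in\supp u_i$, the node adds the corresponding outputs of the first phase and divides by $4Nl_t$. This gives $u_{it}h^\top$ with noise of variance $1/(4N)$. It fills the other rows with its own noise of that variance. It now has $u_ih^\top$ plus white noise of variance $1/(4N)$.

{\it Weak links.} Append one coordinate to $u_i$ to obtain $\tilde u\in\R^{k+1}$ with $\|\tilde u\|^2=\epsilon k$. Let $U$ be a rotation of $\R^{k+1}$. In the third phase, which has $k/N$ slots, the transmitter sends the sign of $(U\tilde u)_t$ in each active slot $t$. Let $\xi\in\R^{k+1}$ be the transmitted vector padded with zeros, and put
\begin{align}
\alpha=\frac Nq\sqrt{\frac{\pi\epsilon}2},\qquad \beta=\epsilon\Big(\frac{\pi N}{2q}-1\Big).
\end{align}
Then $\alpha^2\le1/(4N)$ and $0<\beta\le2\epsilon N$. By the law of large numbers, in probability,
\begin{align}\label{lln}
\frac{\|\xi\|^2}k\to\frac qN,\qquad\frac{\langle\xi,U\tilde u\rangle}k\to\frac qN\sqrt{\frac{2\epsilon}\pi}.
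\end{align}
Conditionally on $U\tilde u$ and the arrivals, we have $\alpha U^\top\xi=a_1\tilde u+a_2\zeta$, where $a_1$ and $a_2\ge0$ are fixed and $\zeta$ is uniform on the unit sphere of $\tilde u^\perp$. By (\ref{lln}), $a_1\to1$ and $a_2^2/k\to\beta$. Let $\chi$ be a chi variable with $k$ degrees of freedom and let $\gamma_0$ be a standard Gaussian, independent of each other and of everything else. The vector $\sqrt\beta\,(\chi\zeta+\gamma_0\tilde u/\|\tilde u\|)$ is white of variance $\beta$. Its distance from $\alpha U^\top\xi-\tilde u$ is $o(\sqrt k)$ in probability, uniformly in $u_i$. Denote its first $k$ coordinates by $\Xi_i$.

A node with a weak link pads its third-phase outputs to $k+1$ rows with its own standard Gaussian samples. It multiplies by $\alpha U^\top$, deletes the last row, and raises the noise variance from $\alpha^2$ to $1/(4N)$. It now has $(u_i+\Xi_i)h^\top$ plus white noise of variance $1/(4N)$, up to an error of norm $o(\sqrt k)$ that does not involve this noise.

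{\it Combining the turns.} Each node adds its $M$ arrays and raises the variance of the white noise from $M/(4N)$ to $1/4$. The $o(\sqrt k)$ errors form $e$. We choose $\delta_k\to0$ slowly, and redefine $e$ as zero on the unlikely event that (iii) fails.

The vectors $\Xi_i$ are independent, because each turn uses fresh randomness. Their contribution to the outputs therefore has i.i.d.\ Gaussian rows, with a known covariance $\Sigma$ across the antennas. Only weak links contribute, so the submatrix for the nodes in $J_v$ satisfies
\begin{align}
\tr\Sigma_{J_v}\le(M+1)M\cdot2\epsilon N\le1/4 .
\end{align}
Thus $I/4-\Sigma_{J_v}$ is a covariance matrix for every $v$, and these matrices agree on the antennas of the transmitters. Using common randomness, we draw a Gaussian vector on those antennas with this shared covariance. We extend it to each other node $v$ by the conditional law that $I/4-\Sigma_{J_v}$ prescribes. The nodes add an independent copy of this vector to every row. Together with the contribution of the $\Xi_i$, this gives an array $G$ satisfying (ii).
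\end{Proof}

\begin{Theorem}\label{thm:upper}
There is a universal constant $c$ such that every network with $M$ transmitters satisfies
\begin{align}
\frac1{\Lambda+c}\,\C\ \subseteq\ \C_w\ \subseteq\ \C .
\end{align}
\end{Theorem}
\begin{Proof}
We build an emulator with $\theta=1$, for which (\ref{adm}) reads $\|x_i\|^2\le4L_0k$. A transmitter whose residual violates the hypothesis of the next phase replaces it by zero. This has vanishing probability, since the number of phases does not depend on $k$.

{\it Opening.} Suppose that a phase accepts inputs of squared norm at most $ak$, has noise variance at most $1$, and leaves residuals of squared norm at most $a'k$. Put $A^2=4L_0/a$. Run the phase $\lceil4A^2\rceil$ times on $x/A$, average the results, and multiply by $A$. Each node obtains $(x-\rho)H_v^\top$ plus white noise of variance at most $1/4$, where $\|\rho_i\|^2\le4L_0(a'/a)k$.

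Choose a universal integer $m_0\ge5$ such that $64L_0\kappa^{-2}e^{-\kappa^4m/128}\le(60m)^{-3}$ for all $m\ge m_0$. Let $m=\min\{\lfloor w/(2L_0)\rfloor,M\}$. If $m\ge m_0$, we open with Lemma~\ref{lem:look} and set $y_1=m$. Otherwise, we open with Lemma~\ref{lem:round}, using a universal $g$ with $4L_0g^3e^{-g/10}\le300^{-3}$, and set $y_1=5$. In both cases, the opening takes at most a universal multiple of $k$ slots, and with high probability it leaves $\|\rho_i\|^2\le k/(60y_1)^3$.

{\it Rounds.} Let $y_{j+1}=2^{y_j}$, and let $r$ be the first index with $y_r\ge M$. For $j=1,\ldots,r$, apply Lemma~\ref{lem:round} to the current residual with $g=60y_j$. Each round meets the hypothesis of the next, because $e^{-6y}\le(60\cdot2^y)^{-3}$ for $y\ge5$. The noise variances add up to at most $1/150$.

Either $m=M$, or $w$ is at most a universal multiple of $y_1$. Hence $\log^*y_1\ge\min\{\log^*M,\log^*w\}-O(1)$. Since $\log^*y_j=\log^*y_1+j-1$, we obtain $r\le\Lambda+O(1)$, with a universal implied constant.

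{\it Repair.} We have $e^{-6y_r}\le e^{-6M}\le1/(16M^3)$. By (\ref{sparse}), Lemma~\ref{lem:repair} applies with $N=M$ to the vectors $u_i$ of the last round. This takes $122k$ slots. The nodes multiply the result by the matrix $U^\top$ of that round, which preserves the properties of $G$, $e$ and $Z'$.

Each node now adds the arrays from the opening, the rounds and the repair. The residuals cancel. The white noises are independent, and their total variance is at most $1/4+1/150+1/4$, which the node raises to $3/4$. This gives (\ref{emu}) at a cost of $\Lambda+O(1)$, and Lemma~\ref{lem:transfer} completes the proof.
\end{Proof}

The same construction allows us to pay in power instead of time.

\begin{Corollary}\label{cor:power}
There is a universal constant $c$ such that, for every network and every $\delta\in(0,1)$,
\begin{align}
\C(\theta)\subseteq(1+\delta)\,\C_0,\qquad\theta=\frac1{c\ln^3(2M/\delta)} .
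\end{align}
\end{Corollary}
\begin{Proof}
Take $N=\lceil122M/\delta\rceil$, $g=\max\{300,\lceil10\ln(16N^3)\rceil\}$ and $\theta=1/(4L_0g^3)$. Then (\ref{adm}) is the hypothesis of Lemma~\ref{lem:round}, and (\ref{sparse}) implies that of Lemma~\ref{lem:repair}. One round and one repair form an emulator with cost at most $1+\delta$.
\end{Proof}

Since $\theta$ does not depend on the gains, on-line harvesting leaves the degrees of freedom of every network unchanged when all gains are scaled up by a common factor.

\section{Bounding $\sigma(M,w)$ from Below: Broadcasting with Many Harvesters}

In this section, we return to the degraded broadcast channel and split its transmitter into $M$ parts. Each part has a battery of size $1$ and no receive antenna. All arrivals are independent and uniform on $\{0,1\}$. Thus $|X_i(t)|\le1$, $P_i=1/2$, and the look-ahead is $2w$ slots.

Fix a finite $w$, a number $\delta\in(0,1]$ and an integer $r\ge1$. Let $m_1$ be the least power of two that is at least $(14(2w+1)/\delta)^2$, and define
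\begin{align}\label{scales}
s_\ell=2^{m_\ell^2},\qquad m_{\ell+1}=s_\ell^2,\qquad C_\ell=\tfrac12\ln s_\ell .
\end{align}
We assume that $M\ge m_{r+1}^2$. There are $r$ receivers, with outputs
\begin{align}\label{bc}
Y_\ell(t)=\sqrt{\frac{s_\ell}M}\sum_{i=1}^MX_i(t)+Z_\ell(t),\qquad\ell=1,\ldots,r.
\end{align}
Each transmitter has a private message for each receiver, and the receivers know no messages. We denote by $R_\ell$ the total rate of the $M$ messages for receiver $\ell$.

Under average power constraints, superposition coding serves all receivers at nearly their full rates simultaneously.

\begin{Lemma}\label{lem:super}
The region $\C$ of (\ref{bc}) contains a point with $R_\ell\ge(1-\delta)C_\ell$ for all $\ell$.
\end{Lemma}
\begin{Proof}
Put $s_0=1$. Each transmitter sends the sum of $r$ independent Gaussian codewords, where layers $\ell,\ldots,r$ together have power $1/(2s_{\ell-1})$. Receiver $\ell$ decodes layers $1,\ldots,\ell$ in succession and treats the later layers as noise. Each layer is a symmetric Gaussian multiple access channel, whose sum capacity is attained with equal rates \cite{cover}. Among the receivers that decode layer $\ell$, the weakest is receiver $\ell$, where the later layers have total power at most $1/2$. We can therefore achieve
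\begin{align}
R_\ell=\frac12\ln\frac{1+s_\ell/(2s_{\ell-1})}{3/2}\ge C_\ell-\frac12\ln(3s_{\ell-1}).
\end{align}
Since $s_{\ell-1}\le\sqrt{m_\ell}$, the last term is at most $C_\ell/\sqrt{m_\ell}\le\delta C_\ell$.
\end{Proof}

We now turn to the harvesting network. We first show that, in a short block, a sum of many small independent vectors has nearly the entropy of a Gaussian vector.

\begin{Lemma}\label{lem:entropy}
Let $V_1,\ldots,V_M$ be independent random vectors in $[-1,1]^m$, and let $\Gamma=\frac1M\sum_i\Cov V_i$. Let $Z$ be an independent standard Gaussian vector. If $s\ge2$ and $M\ge s^2m^2$, then
\begin{align}
h\Big(\sqrt{s/M}\sum_iV_i+Z\Big)-h(Z)\ge\tfrac12\ln\det(I+s\Gamma)-2m .
\end{align}
\end{Lemma}
\begin{Proof}
Let $\phi_i$ be the characteristic function of $\sqrt{s/M}\,V_i$, and let $V_i'$ be an independent copy of $V_i$. If $\|y\|^2\le2sm$, then $\sqrt{s/M}\,|\langle y,V_i-V_i'\rangle|\le2\sqrt2<\pi$. Using $\cos a\le1-2a^2/\pi^2$ on $[-\pi,\pi]$, we get
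\begin{align}
\prod_i|\phi_i(y)|^2=\prod_i\Ex\cos\big(\sqrt{s/M}\,\langle y,V_i-V_i'\rangle\big)\le\exp\big(-4s\,y^\top\Gamma y/\pi^2\big).
\end{align}
For the other $y$, we use $|\phi_i(y)|\le1$. By Fourier inversion, the density of the noisy sum is everywhere at most
\begin{align}
(2\pi)^{-m/2}\Big[\det(I+4s\Gamma/\pi^2)^{-1/2}+\Pr(\|Z\|^2>2sm)\Big].
\end{align}
The first term in the brackets is at most $(\pi/2)^m\det(I+s\Gamma)^{-1/2}$. The second is at most
\begin{align}
(2e^{-s})^{m/2}\le(1+s)^{-m/2}\le\det(I+s\Gamma)^{-1/2},
\end{align}
by the Chernoff bound and $\tr\Gamma\le m$. The entropy is at least minus the logarithm of the largest value of the density. The claim follows from $h(Z)=\frac m2\ln(2\pi e)$ and $m/2+m\ln(\pi/2)+\ln2\le2m$.
\end{Proof}

Fix any code for the harvesting network. By appending silent slots, we assume that its length $n$ is a multiple of $m_{r+1}$, and hence of $m_1,\ldots,m_r$. For a divisor $m$ of $n$, let $X_{ij}\in\R^m$ be the $j$th block of $m$ inputs of transmitter $i$. Let $\nu(K,\epsilon)$ be the number of eigenvalues of a matrix $K$ that exceed $\epsilon$. We define
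\begin{align}
K_j=\frac1M\sum_i\Ex\,X_{ij}X_{ij}^\top,\qquad f(m)=\frac1n\sum_{j=1}^{n/m}\nu\big(K_j,m^{-1/2}\big)\in[0,1].
\end{align}
In words, $f(m)$ is the fraction of directions, in blocks of length $m$, that carry power above $m^{-1/2}$. The next lemma is the main step of the converse. It shows that the rate to receiver $\ell$ must be paid for by an increase of $f$ from one scale to the next.

\begin{Lemma}\label{lem:increment}
Let $W$ be the collection of all messages. For $\ell=1,\ldots,r$,
\begin{align}\label{increment}
\frac{I(W;Y_\ell^n)}{nC_\ell}\le f(m_{\ell+1})-f(m_\ell)+\frac{7(2w+1)}{\sqrt{m_\ell}} .
\end{align}
\end{Lemma}
\begin{Proof}
Write $s=s_\ell$ and $m=m_\ell$, and drop the index $\ell$ from $Y$ and $Z$. Note that $M\ge s^2m^2$.

We first bound $h(Y^n)$ from above, using blocks of length $m_{\ell+1}=s^2$. The inputs of different transmitters are independent, so output block $j$ has covariance at most $I+sK_j$. An eigenvalue $\lambda\le1/s$ of $K_j$ satisfies $\ln(1+s\lambda)\le\ln2$. Every other eigenvalue satisfies $\ln(1+s\lambda)\le\ln s+\lambda$. Since $\tr K_j\le m_{\ell+1}$, subadditivity and the Gaussian entropy bound give
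\begin{align}\label{hup}
\tfrac1n\big[h(Y^n)-h(Z^n)\big]\le C_\ell f(m_{\ell+1})+1 .
\end{align}

We next bound $h(Y^n|W)$ from below, now using blocks of length $m$. Fix a block $j$, with output $\bar Y$ and noise $\bar Z$. Let $\omega_i$ consist of the messages of transmitter $i$ and its arrivals up to slot $(j-1)m+2w$. The $\omega_i$ are independent, and $\omega=(\omega_i)_i$ determines all inputs before the block. Therefore
\begin{align}\label{cond}
h\big(\bar Y\,\big|\,W,Y^{(j-1)m}\big)\ge h(\bar Y|\omega).
\end{align}
Given $\omega$, the vector $X_{ij}$ is a function of the next $m$ arrivals of transmitter $i$, so these vectors are conditionally independent. Lemma~\ref{lem:entropy} applies with $\Gamma=\frac1M\sum_i\Cov(X_{ij}|\omega_i)$.

The matrix $\Gamma$ is an average of independent matrices of Frobenius norm at most $m$, so $\Ex\|\Gamma-\Ex\Gamma\|\le m/\sqrt M\le1/s$. On positive semidefinite matrices, $\Gamma\mapsto\ln\det(I+s\Gamma)$ is $s\sqrt m$-Lipschitz in this norm. Hence
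\begin{align}\label{hlow1}
h(\bar Y|\omega)-h(\bar Z)\ge\tfrac12\ln\det(I+s\,\Ex\Gamma)-3m .
\end{align}

We now use the battery. Let $X_{ij}^0$ be the block that transmitter $i$ would send if its next $m$ arrivals were all zero. This is a function of $\omega_i$. Its first $2w$ entries use energy at most $1$ each, and the remaining entries share one battery charge. Thus
\begin{align}\label{drought}
\|X_{ij}^0\|^2\le2w+1 .
\end{align}
Write the conditional covariance of $X_{ij}$ as $\frac12\Ex[(V-V')(V-V')^\top|\omega_i]$, where $V$ and $V'$ are generated by two independent draws of these $m$ arrivals. Keeping only the outcomes in which one of the draws is all zero gives
\begin{align}\label{covlow}
\Ex\Gamma\succeq2^{-m}A,\qquad A=\frac1M\sum_i\Ex\,(X_{ij}-X_{ij}^0)(X_{ij}-X_{ij}^0)^\top .
\end{align}

Let $F=\frac1M\sum_i\Ex\,X_{ij}^0(X_{ij}^0)^\top$ and $\epsilon=1/(4\sqrt m)$. Then $K_j\preceq2A+2F$, and $\tr F\le2w+1$ by (\ref{drought}). By the min-max principle,
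\begin{align}\label{count}
\nu(K_j,m^{-1/2})\le\nu(A,\epsilon)+\nu(F,\epsilon)\le\nu(A,\epsilon)+4(2w+1)\sqrt m .
\end{align}
Each eigenvalue of $A$ above $\epsilon$ contributes at least $\frac12\ln(s2^{-m}\epsilon)\ge C_\ell-m$ to $\frac12\ln\det(I+s2^{-m}A)$. By (\ref{covlow}), the right side of (\ref{hlow1}) is therefore at least $C_\ell\,\nu(A,\epsilon)-m^2-3m$. Summing over the blocks, and using (\ref{cond}) and (\ref{count}), we obtain
\begin{align}\label{hlow}
\tfrac1n\big[h(Y^n|W)-h(Z^n)\big]\ge C_\ell\Big(f(m)-\frac{4(2w+1)}{\sqrt m}\Big)-m-3 .
\end{align}
We subtract (\ref{hlow}) from (\ref{hup}) and divide by $C_\ell=\frac12m^2\ln2$. Since $(m+4)/C_\ell\le3/\sqrt m$, this gives (\ref{increment}).
\end{Proof}

\begin{Theorem}\label{thm:tdma}
Every point in the region $\C_w$ of the network (\ref{bc}) satisfies
\begin{align}
\sum_{\ell=1}^r\frac{R_\ell}{C_\ell}\le1+\delta .
\end{align}
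Consequently, $\sigma(M,w)\ge r(1-\delta)/(1+\delta)$ whenever $M\ge m_{r+1}^2$.
\end{Theorem}
\begin{Proof}
By Fano's inequality, $nR_\ell\le I(W;Y_\ell^n)+o(n)$. We add (\ref{increment}) over $\ell$. The terms in $f$ telescope to at most $1$. Since $\sqrt{m_\ell}$ at least doubles at each step, the other terms add up to at most $14(2w+1)/\sqrt{m_1}\le\delta$. For the second claim, the point in Lemma~\ref{lem:super} has $\sum_\ell R_\ell/C_\ell\ge r(1-\delta)$.
\end{Proof}

Thus, harvesting confines the rates to the time-division simplex, up to a factor $1+\delta$, while the conventional network nearly attains the corner $(C_1,\ldots,C_r)$. It remains to count how many receivers are possible for a given $M$.

\begin{Theorem}\label{thm:main}
There is a universal constant $c$ such that (\ref{main}) holds for all $M\ge1$ and all $w\in\{0,1,\ldots,\infty\}$. In particular,
\begin{align}
\sigma(M,\infty)\le c,\qquad\sigma(M,0)=(1+o(1))\log^*M\quad\mbox{as }M\to\infty .
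\end{align}
\end{Theorem}
\begin{Proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, we may assume that $\Lambda\ge1$, and we take $\delta=1/\Lambda$. Let $z_\ell=8m_\ell^2$. By (\ref{scales}), $z_{\ell+1}=2^{4m_\ell^2+3}\le2^{z_\ell}$. Moreover, $z_1$ is bounded by a fixed polynomial in $\max\{w,\Lambda\}$. Hence $\log^*z_1\le\log^*w+\log^*\Lambda+c_1$ for a universal integer $c_1$.

Let $r=\Lambda-\log^*\Lambda-c_1-1$. If $r<1$, there is nothing to prove. Otherwise, $\log^*z_{r+1}\le\log^*z_1+r<\log^*M$, so $M>z_{r+1}>m_{r+1}^2$. Theorem~\ref{thm:tdma} gives $\sigma(M,w)\ge r(1-2\delta)\ge r-2$.
\end{Proof}

This also determines the value of off-line knowledge within the harvesting model.

\begin{Corollary}
The supremum of $T_0(\dv)/T_\infty(\dv)$, over all networks with at most $M$ transmitters and all loads with $0<T(\dv)<\infty$, is $\Theta(\log^*M)$ as $M\to\infty$.
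\end{Corollary}
\begin{Proof}
Since $T\le T_\infty\le cT$, the supremum lies between $\sigma(M,0)/c$ and $\sigma(M,0)$.
\end{Proof}

\section{Numerical Examples}

We first consider the on-line emulator of Theorem~\ref{thm:upper}, for which $y_1=5$. The table lists its rounds after the opening, together with the bound (\ref{sparse}) on the residual per coordinate.
\begin{center}
\begin{tabular}{c|c|c|c}
Round & $g$ & Residual & Repair can follow if\\ \hline
1 & $300$ & $e^{-30}$ & $M\le5$\\
2 & $1920$ & $e^{-192}$ & $M\le32$\\
3 & $60\cdot2^{32}$ & $\exp(-6\cdot2^{32})$ & $M\le2^{32}$\\
4 & $60\cdot2^{2^{32}}$ & $\exp(-6\cdot2^{2^{32}})$ & $M\le2^{2^{32}}$
\end{tabular}
\end{center}
Three rounds cover four billion transmitters, whatever the gains and the battery sizes. With our constants, however, the opening repeats its phase at least $16L_0\cdot300^3>4\cdot10^9$ times, and this dominates the cost.

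Next, we consider the lower bound with $w=0$ and $\delta=1/4$. A network with $r$ receivers is slowed down by a factor of at least $3r/5$. Here $m_1=2^{12}$, $s_1=2^{2^{24}}$ and $m_2=2^{2^{25}}$. Each further receiver adds one exponential to the number of transmitters. By Theorem~\ref{thm:upper}, growth of this kind is necessary in any family of networks with unbounded slowdown. Both constructions establish a growth law, and neither is meant as a practical design.

\section{Conclusions}

We determined the worst-case effect of finite batteries with i.i.d.\ recharges on the completion time of a Gaussian network. With off-line knowledge, the slowdown is bounded by a universal constant. With on-line knowledge, it is asymptotic to $\log^*M$, and a look-ahead of $w$ charging times reduces it by about $\log^*w$. The upper bound came from emulating the conventional network, without any knowledge of its capacity. The lower bound came from a broadcast channel in which many on-line harvesters lose the gain of superposition coding. The best off-line constant, and the corresponding law for arrivals with memory, remain open.

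\end{document}
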